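\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}

\title{Critical Dispersion on Random Graphs and Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dispersion process, $M$ particles start on one vertex of a graph. In each step, every particle that shares its vertex jumps to a random neighbour, until all particles are alone. On the complete graph the process has a critical window of width $\sqrt n$ around $M=n/2$. Inside it, the running time divided by $\sqrt n$ converges to the absorption time of a logistic Feller diffusion.

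We prove that the width of the window and the limit law are the same on all almost regular graphs whose nontrivial random walk eigenvalues are polynomially small. These include $G(n,p)$ with $np\ge n^\gamma$, for every $\gamma>0$. The centre of the window depends on the graph, and on $G(n,p)$ it is $n/2+(3/8+o(1))/p+O(1)$. This proves a conjecture of De Ambroggio, Makai, Panagiotou and Steibel for $p\gg n^{-1/2}$, shows that this range is sharp, and determines the behaviour below it for all polynomial degrees. We also prove the conjecture of De Ambroggio, Makai and Panagiotou that on the complete graph the running time is stochastically increasing in $M$.
\end{abstract}

\section{Introduction}

The \emph{dispersion process} of Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CMRRS} starts with $M\ge2$ particles on one vertex of a graph $G$. Call a particle \emph{happy} if it has its vertex to itself, and \emph{unhappy} otherwise. In one step, all unhappy particles jump to independent, uniformly chosen neighbours, and the happy ones wait. The \emph{dispersion time} $T_{G,M}$ is the number of steps until every particle is happy.

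The process is well understood on the complete graph with loops, where we write $T_{n,M}$. It was shown in \cite{CMRRS} that $T_{n,M}$ changes from logarithmic to exponential as $M/n$ passes $1/2$. De Ambroggio, Makai and Panagiotou \cite{DMP} located the change in a window $M=n/2+O(\sqrt n)$, in which $T_{n,M}$ has order $\sqrt n$. Together with Steibel \cite{DMPS} they proved that
\begin{equation}\label{eq:Kn}
T_{n,M}/\sqrt n\xrightarrow{d}T_\beta\qquad\text{if }M=n/2+\beta\sqrt n+o(\sqrt n).
\end{equation}
Here $T_\beta$ is the limit in distribution, as $x\to\infty$, of the time at which the logistic Feller diffusion
\begin{equation}\label{eq:sde}
dX_s=\big(2\beta X_s-\tfrac74X_s^2\big)\,ds+\sqrt{X_s}\,d\mathsf B_s,\qquad X_0=x,
\end{equation}
hits zero. It is almost surely positive and finite \cite{Lambert,DMPS}.

These results rest on the fact that on the complete graph the number of unhappy particles is a Markov chain. On other graphs the positions matter, and the happy particles form an environment that records the past of the process. The authors of \cite{DMPS} conjectured that \eqref{eq:Kn} persists on the random graph $G(n,p)$ when $p\gg n^{-1/2}$. They raised the possibility that it persists on much sparser graphs, and called the effect of $p$ ``an important and eminent challenge''. Recently, Hallmann, Lakis and Makai \cite{HLM} established the transition from logarithmic to exponential time on $G(n,1/2)$. We know of no earlier result on the critical window for random graphs. Here we determine the window and the limit law whenever the degree is at least a power of $n$.

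\paragraph{Model \& Results.}
Let $G$ be a graph on $[n]$, possibly with loops, with average degree $d$. Let $\lambda(G)$ be the second largest absolute value of an eigenvalue of its simple random walk, counted with multiplicity. For $\alpha\in(0,1/2)$, call $G$ an \emph{$\alpha$-expander} if
\[
\lambda(G)\le n^{-\alpha}\qquad\text{and}\qquad|\deg(x)-d|\le n^{-\alpha}d\quad\text{for all }x.
\]
If $\gamma>2\alpha$, then with high probability this holds for $G(n,p)$ with $np\ge n^\gamma$, and for random regular graphs with $n^\gamma\le d\le n/2$. Indeed, in both cases $\lambda(G)=O(d^{-1/2})$ with high probability \cite{CLV,TY}. The starting vertex is arbitrary throughout.

\begin{thm}\label{thm:main}
Fix $\alpha\in(0,1/2)$. To every $\alpha$-expander $G$ one can assign a number $M_c(G)$ such that the following holds. Let $G=G_n$ be $\alpha$-expanders, let $M=M(n)$, and put $\eps=2(M-M_c(G))/n$.
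\begin{enumerate}
\item[(a)] If $\eps\sqrt n\to-\infty$, then with high probability $T_{G,M}=O(|\eps|^{-1}\ln(\eps^2n))$.
\item[(b)] If $M=M_c(G)+\beta\sqrt n+o(\sqrt n)$ with $\beta\in\mathbb R$, then $T_{G,M}/\sqrt n\xrightarrow{d}T_\beta$.
\item[(c)] If $\eps\sqrt n\to\infty$ and $B$ is fixed, then with high probability $T_{G,M}\ge\min\{n^B,\sqrt n\,e^{\eps^2n/400}\}$.
\end{enumerate}
Moreover, if $G$ has no loops, then
\begin{equation}\label{eq:Mc}
M_c(G)=\frac n2+\frac{3n}{8d}+O\Big(1+\frac{n^{1-\alpha}}d\Big).
\end{equation}
\end{thm}

On sparse graphs even the error term in \eqref{eq:Mc} is much larger than the window. The proof therefore expands $M_c(G)$ to an arbitrarily high order, by the finite recursion \eqref{eq:star}. For random graphs the centre can be chosen deterministically. Put $T_{-\infty}=0$ and $T_\infty=\infty$.

\begin{cor}\label{cor:gnp}
Fix $\gamma>0$ and let $np\ge n^\gamma$. There is a number $M_c(n,p)=n/2+(3/8+o(1))/p+O(1)$ such that
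\[
T_{G(n,p),M}/\sqrt n\xrightarrow{d}T_\beta\qquad\text{whenever}\qquad\frac{M-M_c(n,p)}{\sqrt n}\to\beta\in[-\infty,\infty].
\]
In particular, if $M=n/2+\beta\sqrt n+o(\sqrt n)$ with $\beta\in\mathbb R$, then
\[
\frac{T_{G(n,p),M}}{\sqrt n}\xrightarrow{d}
\begin{cases}
T_\beta&\text{if }p\sqrt n\to\infty,\\
T_{\beta-3/(8c)}&\text{if }p\sqrt n\to c\in(0,\infty),\\
0&\text{if }p\sqrt n\to0.
\end{cases}
\]
\end{cor}

The first case is the conjecture from \cite{DMPS}. The other two show that its hypothesis cannot be weakened. Our last result, whose proof is independent of the rest, is the monotonicity conjecture from \cite{DMP}.

\begin{thm}\label{thm:mono}
For all $n$, $t$ and $2\le M\le M'$ we have $\Pb(T_{n,M}\ge t)\le\Pb(T_{n,M'}\ge t)$.
\end{thm}

\paragraph{Directions for Future Research.}
Our expansion terminates because $\lambda(G)$ is polynomially small. It does not cover bounded or polylogarithmic degrees, or graphs with only a constant spectral gap. Outside the window we prove one-sided bounds only. It would be interesting to obtain there the two-sided estimates that are known for the complete graph.

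\paragraph{Related Work.}
Dispersion on paths, trees and grids was studied in \cite{CMRRS,FP}. In statistical physics the dynamics is known as Manna's two-state sandpile \cite{Manna}, with parallel updates and a conserved number of particles. For the abelian variant, in which only two particles leave a vertex at a time, see \cite{CFT} for rigorous bounds on the critical density and \cite{WP} for a non-rigorous approximation in terms of the degree. Dispersion lacks the abelian property, on which the rigorous work relies. Expansions of critical points in the inverse degree are familiar from percolation \cite{HS,FHHH}, where they are obtained from the lace expansion.

\subsection{Main Proof Ideas}

Give a vertex the spin $+1$ if it holds a happy particle, and $-1$ otherwise. Near criticality there are two time scales. The unhappy particles spread over $G$ in a bounded number of steps, whereas a given spin flips about once in every $n$ jumps. To resolve the window, we need the growth rate of the number $U_t$ of unhappy particles up to an error $o(n^{-1/2})$. At this precision it depends on correlations among many spins.

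We encode these correlations by \emph{diagrams}, which are weighted homomorphism counts of small labelled graphs. We remove the fast variables by adding correctors, as in the perturbed test function method \cite{PSV}. When time is measured by the number of jumps, the remaining diagrams satisfy a linear system, up to small errors. This system is triangular, and large diagrams are negligible. Its equilibrium defines $M_c(G)$. Every diagram relaxes at rate at least $2$, while $U_t$ relaxes only at rate $7/4$. So the environment is in equilibrium, to the required precision, by the time $U_t$ has order $\sqrt n$. From there we follow the plan of \cite{DMP,DMPS}, combining drift analysis with a diffusion approximation.

\paragraph{Notation.}
Fix $\alpha$ and $B\ge1$, and put
\[
m=\lceil3/\alpha\rceil,\qquad\delta=\alpha/10,\qquad\kappa=n^{-\delta/2}.
\]
Constants may depend on $\alpha$ and $B$, and $n$ is large. We write $f\lesssim g$, or $f=\tO(g)$, if $|f|\le(\ln n)^{O(1)}g$. For vectors and matrices, inequalities and error terms are entrywise. An event holds \emph{with overwhelming probability} (wop) if it fails with probability $n^{-\omega(1)}$. For $f\in\mathbb R^n$ we write $\bar f$ for its mean and $\|f\|_q=(n^{-1}\sum_x|f(x)|^q)^{1/q}$. The same symbol denotes the induced operator norm. Finally, $\Delta X_t=X_{t+1}-X_t$, and $\le_{sd}$ is stochastic domination.

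\section{Preliminaries}

Until the end of Section \ref{sec:time}, $G$ is an $\alpha$-expander and all times are at most $n^B$. We assume $M\le n$, since otherwise the process never stops.

Let $P(y,x)=\one_{\{y\sim x\}}/\deg(x)$, let $\Pi$ be the matrix with all entries $1/n$, and let $Q=P-\Pi$. The columns of $P$ sum to one, and
\begin{equation}\label{eq:P}
\|Q\|_2=O(n^{-\alpha}),\qquad P^m\le2\Pi,\qquad P^{\top}=(1+O(n^{-\alpha}))P,\qquad1/d=O(n^{-\alpha}).
\end{equation}
Indeed, conjugation by a diagonal matrix with diagonal entries $1+O(n^{-\alpha})$ makes $P$ symmetric, with a top eigenvector whose entries are $(1+O(n^{-\alpha}))n^{-1/2}$. This gives the first three claims. The last follows from $1/\deg(x)=1/n+\sum_yQ(y,x)^2$. In particular, $P$, $\Pi$ and $|Q|$ have entries $O(1/d)$ and bounded row and column sums, and $Q\one=O(n^{-\alpha})$.

Let $\eta_t(x)$ be the number of particles on $x$ at time $t$, and let $(\F_t)$ be the natural filtration. Set
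\[
h_t=\one_{\{\eta_t=1\}},\qquad\sigma_t=2h_t-1,\qquad a_t=\eta_t-h_t,\qquad U_t=\sum_xa_t(x),\qquad u_t=U_t/n.
\]
With $\rho=M/n$ and $\eps_0=2\rho-1$ we have $\bar\sigma_t=\eps_0-2u_t$. Let $S_t=\operatorname{diag}(\sigma_t)$ and $\hat S_t=I+S_t$. Let $\xi_t(x)$ be the number of particles that arrive at $x$ in step $t$, and put $\zeta_t=\xi_t(\xi_t-1)$. Then $\eta_{t+1}=h_t+\xi_{t+1}$ and $\E[\xi_{t+1}\mid\F_t]=Pa_t=u_t\one+Qa_t$. Considering zero, one and several arrivals separately gives
\begin{equation}\label{eq:step}
\begin{aligned}
\sigma_{t+1}&=\sigma_t-2S_t\xi_{t+1}+O(\zeta_{t+1}),&\qquad|\sigma_{t+1}-\sigma_t|&\le2\xi_{t+1},\\
a_{t+1}&=\hat S_t\xi_{t+1}+O(\zeta_{t+1}),&a_{t+1}&\le2\xi_{t+1}.
\end{aligned}
\end{equation}
In particular, $U_{t+1}\le2U_t$.

\subsection{Martingale Estimates \& Diffusion Approximation}

\begin{lem}\label{lem:mg}
Let $(Z_i)$ be adapted to $(\mathcal G_i)$, with $|Z_i|\le b$ and $\mu_i=\E[Z_i\mid\mathcal G_{i-1}]$. Let $0<\theta\le1/b$. Then wop, for all $N$,
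\[
\Big|\sum_{i\le N}(Z_i-\mu_i)\Big|\le\theta\sum_{i\le N}\E[Z_i^2\mid\mathcal G_{i-1}]+\theta^{-1}\ln^2n.
\]
In particular, for given $N_0$, wop the left side is $\tO(b\sqrt{N_0})$ for all $N\le N_0$. If $Z_i\ge0$, then wop $\sum_{i\le N}Z_i\le2\sum_{i\le N}\mu_i+b\ln^2n$ for all $N$.
\end{lem}
\begin{proof}
Since $e^z\le1+z+z^2$ for $|z|\le1$, the two processes $\exp(\pm\theta\sum(Z_i-\mu_i)-\theta^2\sum\E[Z_i^2\mid\mathcal G_{i-1}])$ are supermartingales. Apply the maximal inequality. For the two consequences take $\theta=1/(b\sqrt{N_0})$ and $\theta=1/b$.
\end{proof}

We always apply this lemma by revealing the jumps one at a time. For instance, changing one jump changes $U_{t+1}$ by at most $2$. So, given $\F_t$, wop
\begin{equation}\label{eq:conc}
U_{t+1}=\E[U_{t+1}\mid\F_t]+\tO(\sqrt{U_t}).
\end{equation}
We also use the Efron--Stein inequality, and the following special case of \cite[Ch.~7, Thm.~4.1]{EK}. It applies because \eqref{eq:sde} has a unique solution \cite{Lambert}.

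\begin{thm}\label{thm:diff}
For each $n$, let $(X^n_t)_{t\in\mathbb N_0}$ be nonnegative and adapted, and let $\vartheta_n$ be a stopping time. Suppose that $X_0^n\to x$ and $\vartheta_n/\sqrt n\to\infty$ in probability. Suppose that for each $R$, uniformly on $\{t<\vartheta_n,\ X^n_t\le R\}$, the conditional expectations of $\sqrt n\,\Delta X_t^n$, $\sqrt n\,(\Delta X_t^n)^2$ and $\sqrt n\,|\Delta X_t^n|^3$ are, respectively,
\[
2\beta X^n_t-\tfrac74(X^n_t)^2+o(1),\qquad X_t^n+o(1),\qquad o(1).
\]
Then $(X^n_{\lfloor s\sqrt n\rfloor})_{s\ge0}$ converges weakly to the solution of \eqref{eq:sde}.
\end{thm}

\subsection{Local Bounds}

\begin{lem}\label{lem:local}
Wop, for all $m\le s\le t$,
\[
\|\xi_t\|_\infty=O(\ln^2n)\qquad\text{and}\qquad\Big\|\sum_{j=s}^tP\xi_j\Big\|_\infty=O\Big(\sum_{j=s}^tu_{j-m}+\frac{\ln^2n}d\Big).
\]
\end{lem}
\begin{proof}
Let $b_k$ be the largest entry of $P^k$, so that $b_0=1$ and $b_k=O(1/d)$ for $k\ge1$. By Lemma \ref{lem:mg} and a union bound, wop
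\[
\sum_{j=s}^tP^k\xi_j\le2\sum_{j=s}^tP^{k+1}a_{j-1}+b_k\ln^2n\qquad(0\le k\le m,\ 1\le s\le t).
\]
Starting from $k=0$ or $k=1$, apply this $m$ times, using $a_j\le2\xi_j$ in between. Finally use $P^m,P^{m+1}\le2\Pi$.
\end{proof}

\subsection{A Coarse Recursion}

Let $f(u)=\rho-e^{-u}(\rho-\rho u+u^2)$. For $0\le u\le\rho$, the bounds $1-u\le e^{-u}\le1-u/2$ and Taylor's formula give
\begin{equation}\label{eq:f}
\rho u/2\le f(u)\le(1+\eps_0)u-u^2,\qquad f(u)=(1+\eps_0)u-(1+\tfrac32\rho)u^2+O(u^3).
\end{equation}

\begin{lem}\label{lem:coarse}
Wop $u_{t+1}=f(u_t)+\tO(n^{-\alpha})$ for all $t\ge m$. If $\rho\ge1/3$, then wop $u_m$ is at least a positive constant.
\end{lem}
\begin{proof}
Given $\F_t$, the variable $\xi_{t+1}(y)$ is a sum of independent indicators with means $O(1/d)$. Its law is therefore within total variation distance $O(Pa_t(y)/d)$ of the Poisson law with mean $Pa_t(y)$. By Lemma \ref{lem:local} and \eqref{eq:P}, wop $\|Pa_t-u_t\one\|_1\le\|Qa_t\|_2\lesssim n^{-\alpha}$ for $t\ge m$. Hence
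\[
\E[\bar h_{t+1}\mid\F_t]=\bar h_te^{-u_t}+(1-\bar h_t)u_te^{-u_t}+\tO(n^{-\alpha}).
\]
The first claim follows from $\bar h_t=\rho-u_t$ and \eqref{eq:conc}.

In any configuration, a particle that jumps to $y$ is joined there by another jumping particle with probability at least $1-e^{-Pa_t(y)}-O(1/d)$. The vertices with $Pa_t(y)\ge u_t/2$ carry at least half of the mass of $Pa_t$. Thus wop $u_{t+1}\ge\frac12u_t(1-e^{-u_t/2})-o(1)$. Apply this $m$ times, starting from $u_0=\rho$.
\end{proof}

\section{The Early Steps}

In this section and the next we assume that $|\eps_0|\le n^{-3\delta}$. Put $t_1=\lceil n^\delta\rceil$ and $t_2=\lceil n^{2\delta}\rceil$. Call a configuration \emph{good} if
\[
\|a\|_\infty\le\ln^3n,\qquad\|Pa\|_\infty\le\kappa,\qquad\|Q\sigma\|_\infty\le\kappa.
\]
A good configuration has $u\le\kappa$ and $|\bar\sigma|\le3\kappa$. The aim of this section is the following statement.

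\begin{prop}\label{prop:good}
Wop $\eta_t$ is good for all $t_2\le t\le n^B$.
\end{prop}

We first follow the total number of unhappy particles.

\begin{lem}\label{lem:early}
Wop $u_t=(4/7+o(1))/t$ for $t_1/2\le t\le t_2$, and $u_t=O(n^{-\delta})$ for all $t\ge t_1/2$.
\end{lem}
\begin{proof}
Let $t\ge m$ and $u_t\ge n^{-5\delta/2}$. Then $\eps_0u_t$ and the error in Lemma \ref{lem:coarse} are $o(u_t^2)$. By \eqref{eq:f}, the difference $1/u_{t+1}-1/u_t$ lies between two positive constants and equals $7/4+O(u_t)+o(1)$. As $1/u_m=O(1)$, induction gives $1/u_t=\Theta(t)$ up to time $t_2$, and summing the differences gives the first claim. Afterwards $u_t$ decreases whenever it is at least $n^{-5\delta/2}$, and it never more than doubles.
\end{proof}

Let $\tau_t=\sum_{j<t}u_j$ be the number of jumps per vertex up to time $t$. A \emph{stretch} is an interval $[s,t]$ with $s\ge t_1$ and $\tau_t-\tau_s\le2\ln n$. Put $W=\Pi+P+\dots+P^{m+2}$. By Lemmas \ref{lem:local} and \ref{lem:early}, wop every stretch satisfies
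\begin{equation}\label{eq:calm}
\|Pa_t\|_\infty\lesssim n^{-\delta},\qquad\sum_{j=s}^t\big(W\xi_j+WPa_j\big)\lesssim1.
\end{equation}
Next we derive an approximate evolution equation for $\varphi_t=Q\sigma_t$.

\begin{lem}\label{lem:phi}
Let $H_j=\sum_{k=0}^{m-1}QS_j(Q\hat S_j)^k$. Wop every stretch $[s,t]$ satisfies
\[
\varphi_t=\varphi_s-2\sum_{j=s}^{t-1}u_j(I+H_j)\varphi_j+\tO(n^{-\delta}).
\]
\end{lem}
\begin{proof}
Consider the step from $j$ to $j+1$. We drop the index $j$, mark time $j+1$ by a prime, and write $\xi,\zeta$ for $\xi_{j+1},\zeta_{j+1}$. For $k\le m$ put $K_k=QS(Q\hat S)^kQ$ and $g_k=K_ka$, and note that $K_k=O(W)$. Replacing the diagonal factors one at a time, and using $|\sigma'-\sigma|\le2\xi$ and $\|Qa'\|_\infty\lesssim n^{-\delta}$, gives $(K_k'-K_k)a'\lesssim n^{-\delta}W\xi$. Also $Q\hat S\one=\varphi+O(n^{-\alpha})$ and $W\xi\ge u\one$. So \eqref{eq:step} yields, for $k<m$,
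\begin{align*}
\varphi'&=\varphi-2u\varphi-2g_0-2QS(\xi-Pa)+O(W\zeta),\\
g_k'&=g_{k+1}+uQS(Q\hat S)^k\varphi+K_k\hat S(\xi-Pa)+\tO(W\zeta+n^{-\delta}W\xi).
\end{align*}
The entries of $K_m$ are at most $\|K_m\|_2=O(n^{-3})$, so $g_m=O(u/n^2)$. Therefore $\Phi=\varphi-2\sum_{k<m}g_k$ satisfies
\begin{equation}\label{eq:Phi}
\Phi'-\Phi=-2u(I+H)\varphi+L(\xi-Pa)+\tO(W\zeta+n^{-\delta}W\xi),
\end{equation}
where the matrix $L=L_j$ is $\F_j$-measurable and $L=O(W)$. We have $\Phi=\varphi+\tO(n^{-\delta})$ by \eqref{eq:calm}. It remains to sum the last two terms of \eqref{eq:Phi} over the stretch, at a fixed vertex $x$.

A jump to $y$ contributes $L(x,y)=O(1/d)$ to $L\xi(x)$. The conditional second moments of these contributions add up to $O(d^{-1}\sum_jWPa_j(x))\lesssim1/d$. Lemma \ref{lem:mg} with $\theta=\sqrt d$ bounds the sum of the martingale terms by $\tO(d^{-1/2})\lesssim n^{-\delta}$.

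A jump to $y$ contributes to $W\zeta(x)$ twice $W(x,y)$ times the number of earlier arrivals at $y$ in the same step. Truncating this number at $\ln^3n$ wop changes nothing. The conditional means of the contributions in one step add up to at most $2\sum_yW(x,y)Pa(y)\xi(y)\lesssim n^{-\delta}W\xi(x)$. Lemma \ref{lem:mg} and \eqref{eq:calm} give $\sum_jW\zeta_{j+1}(x)\lesssim n^{-\delta}$. The remaining term is covered by \eqref{eq:calm}. A union bound over $s$ and $x$ completes the proof.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:good}.}
By Lemma \ref{lem:local} and \eqref{eq:calm}, only $\|\varphi_t\|_\infty\le\kappa$ remains to be shown. Let $q=4/\delta$. Riesz--Thorin interpolation gives $\|Q\|_q=O(n^{-2\alpha/q})$, so $\|H_j\|_q=o(1)$.

Given $t\ge t_2$, let $s\ge t_1$ be the last time with $\tau_t-\tau_s\ge\ln n$, or $s=t_1$ if there is none. Then $[s,t]$ is a stretch, and $\tau_t-\tau_s\ge(4/7-o(1))\delta\ln n$ by Lemma \ref{lem:early}. Let $z_j=\varphi_s-2\sum_{i=s}^{j-1}u_i(I+H_i)\varphi_i$. By Lemma \ref{lem:phi} we have $\varphi_j=z_j+\tO(n^{-\delta})$, and hence
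\[
\|z_{j+1}\|_q\le(1-1.9u_j)\|z_j\|_q+u_j\tO(n^{-\delta}).
\]
It follows that $\|\varphi_t\|_q\lesssim e^{-1.9(\tau_t-\tau_s)}+n^{-\delta}\lesssim n^{-\delta}$. Thus $\|\varphi_t\|_\infty\le n^{1/q}\|\varphi_t\|_q\le\kappa$.\qed

\section{The Diagram Expansion}

In this section we reduce the process to one dimension.

\begin{prop}\label{prop:Y}
There is a number $M_c=n/2+O(n^{1-\alpha})$, depending only on $G$ and $\alpha$, with the following property. Let $|\eps_0|\le n^{-3\delta}$ and $\eps=2(M-M_c)/n$. There are an adapted process $(Y_t)$, which always satisfies $Y_t=(1+\tO(\kappa))U_t$, and a stopping time $\vartheta\le n^B$, which wop equals $n^B$, such that uniformly on $\{t_2\le t<\vartheta\}$
\begin{align}
\E[\Delta Y_t\mid\F_t]&=U_t\big(\eps-\tfrac74u_t+o(u_t+|\eps|+n^{-1/2})\big),\label{eq:drift}\\
\operatorname{Var}(\Delta Y_t\mid\F_t)&=(1+o(1))U_t.\label{eq:var}
\end{align}
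\end{prop}

\subsection{Diagrams}

A \emph{diagram} $D$ is a finite connected multigraph with oriented edges, loops allowed, in which every vertex $v$ has a label $\ell_v\in\{1,\sigma,a\}$. Its \emph{value} in a configuration is
\[
[D]=\frac1n\sum_{x:V(D)\to[n]}\ \prod_{vw\in E(D)}Q(x_v,x_w)\prod_{v\in V(D)}\ell_v(x_v).
\]
We write $[D]_t$ for the value in $\eta_t$, and we extend all operations linearly to formal combinations of diagrams. A diagram is \emph{active} if some label is $a$, and \emph{passive} otherwise. It is \emph{constant} if all labels are $1$. Let $e(D)$ be the number of edges and $k(D)$ the number of labels $\sigma$. The \emph{rank} of $D$ is $e(D)-|V(D)|+1$. The diagram with no edges and one vertex labelled $\sigma$ is denoted by $\bullet$, so that $[\bullet]=\bar\sigma$. We will use only finitely many diagrams, determined by $\alpha$, so implicit constants may depend on the diagram.

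\begin{lem}\label{lem:size}
The following hold in good configurations, for every $D$ with $e(D)\ge1$.
\begin{enumerate}
\item[(i)] If $D$ is active, then $[D]\lesssim\kappa u$. If $D$ is passive, then $[D]=O(n^{-\alpha})$.
\item[(ii)] If two good configurations differ at no more than two vertices, their values of $D$ differ by $\tO(\kappa/n)$.
\item[(iii)] There is an $e_0=e_0(\alpha)\ge3$ such that $[D]\lesssim n^{-2}$ whenever $e(D)\ge e_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a vertex $v$ and its image $x_v$, omit the factor $\ell_v$, and sum over the images of the other vertices. Bound the edges outside a spanning tree by $O(1/d)$ and sum along the tree towards $v$. This shows that the rooted sum is $\tO(d^{-r})$, where $r$ is the rank, even with absolute values inside. We call this the \emph{tree bound}. It also holds if some edges carry $P$ or $\Pi$, and it has no logarithmic factors if $D$ is passive.

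In a good configuration $Q\ell$ and $Q^\top\ell$ are $O(\kappa)$ for each of the three labels $\ell$, by \eqref{eq:P}. A tree with an edge has a leaf other than $v$, and we can sum over that leaf first. So the rooted sum is $\tO(\kappa)$ for every rank. This remains true if different vertices take their labels from different good configurations. Choosing $v$ with label $a$ gives the first part of (i). Changing the configuration one label at a time gives (ii). For passive $D$ of positive rank, use the tree bound. For a passive tree, cut an edge to write $[D]=n^{-1}f^\top Qg$ with bounded $f$ and $g$, and use \eqref{eq:P}.

Claim (iii) follows from the tree bound if $r\ge2/\alpha$. If $D$ has at least $4/\delta$ leaves, summing over them first gives $\tO(\kappa^{4/\delta})=\tO(n^{-2})$. In the remaining case, the identity $\sum_v(\deg v-2)=2r-2$ bounds the total degree of the vertices of degree other than two in terms of $\alpha$. So for large $e_0$ there is a path with $m$ edges whose inner vertices have degree two. Summing over these gives a matrix whose operator norm, and hence each entry, is $\tO(n^{-3})$. The rest of $D$ has at most two components, and each has absolute sum $\tO(n)$. Thus $[D]\lesssim n^{-1}\cdot n^{-3}\cdot n^2$.
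\end{proof}

The next lemma shows that one step of the process acts linearly on diagrams.

\begin{lem}\label{lem:expand}
Let $D=\bullet$ or $e(D)\ge1$. There are a combination $\cA D$ of passive diagrams with $e(D)$ edges and a combination $\cB D$ of active diagrams with more than $e(D)$ edges, both depending only on $D$ and $\alpha$, such that for good $\eta_t$
\[
\E\big[[D]_{t+1}\mid\F_t\big]=\one_{\{D\text{ passive}\}}[D]_t+u_t[\cA D]_t+[\cB D]_t-\one_{\{D=\bullet\}}\frac{u_t^2}2+\tO\Big(\kappa u_t^2+\frac{u_t}n\Big).
\]
If $D$ is passive, then $\cA D+2k(D)D$ is a combination of diagrams with fewer vertices than $D$.
\end{lem}
\begin{proof}
We drop the index $t$. The formula is trivial for $u=0$, so let $u\ge1/n$. We regard the labels as functions of the occupation number, with $\sigma^2=1$ and $\sigma a=-a$. Their forward differences, evaluated at $h\in\{0,1\}$, are affine functions of $\sigma=2h-1$. For example,
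\begin{equation}\label{eq:nabla}
\nabla\sigma=-2\sigma,\qquad\nabla^2\sigma=3\sigma-1,\qquad\nabla a=1+\sigma,\qquad\nabla(a^2)=2(1+\sigma).
\end{equation}

\emph{Step 1: expanding in the arrivals.} Group the maps $x$ by the partition that they induce on the vertices with label other than $1$. Merge each block into one vertex, multiplying the labels. The merged vertices are sent to distinct sites $y_1,\dots,y_b$, and their labels $\psi_i$ contribute $\prod_i\psi_i(h(y_i)+\xi(y_i))$, where $\xi=\xi_{t+1}$. Replace this product by its Newton polynomial
\[
\sum_{j_1+\dots+j_b\le J}\ \prod_i\nabla^{j_i}\psi_i(h(y_i))\binom{\xi(y_i)}{j_i},\qquad J=\lceil4/\delta\rceil.
\]
The two agree when $N=\sum_i\xi(y_i)$ is at most $J$, and both are bounded by a polynomial in $N$. The variable $N$ is a sum of independent indicators with mean at most $b\kappa$, so $\Pb(N\ge i)\le(b\kappa)^i/i!$. The expected error is therefore $O(\kappa^{J+1})=O(u/n)$. By the tree bound it keeps this order after the weighted sum over $x$.

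\emph{Step 2: taking expectations.} Put $j=\sum_ij_i$, and let $w_1,\dots,w_j$ list each $y_i$ exactly $j_i$ times. The conditional expectation of $\prod_ij_i!\binom{\xi(y_i)}{j_i}$ is the sum of $\prod_{l\le j}P(w_l,z_l)$ over all $j$-tuples of distinct unhappy particles, where $z_1,\dots,z_j$ are their positions. By M\"obius inversion on the partitions of $[j]$ (as for homomorphism counts, see \cite{Lovasz}), this is a fixed linear combination of the products
\[
\prod_{\text{blocks }C}\ \sum_za(z)\prod_{l\in C}P(w_l,z).
\]
Each block is thus a new vertex with label $a$ and unrestricted image, joined to old vertices by new edges that carry $P$. There are $j$ new edges in total.

\emph{Step 3: removing the constraints.} A second M\"obius inversion removes the condition that $y_1,\dots,y_b$ be distinct, at the price of terms in which some of these vertices are merged. The old vertices now have labels $1$ or $\sigma$, and all coefficients depend only on $D$ and $J$.

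\emph{Step 4: sorting the terms.} The terms with $j=0$ add up to the value of $D$ in the configuration $h$. This is $[D]$ for passive $D$, and $0$ for active $D$. In the other terms write $P=Q+\Pi$ on every new edge. The terms without $\Pi$ define $\cB D$. A new leaf attached by $\Pi$ contributes a factor $u$, and the terms with $j=1$ whose new edge carries $\Pi$ define $u[\cA D]$.

All remaining terms have $j\ge2$ and contain a $\Pi$. Suppose that a $\Pi$-edge ends at a new vertex of degree at least two. Deleting this edge gives a factor $1/n$ and leaves a connected graph. The tree bound rooted at that vertex shows that the term is $\tO(u/n)$. Otherwise the term is a multiple of $u^i[D']$, where $i\ge2$, or $i=1$ and $D'$ is active. If $e(D')\ge1$, this is $\tO(\kappa u^2)$ by Lemma \ref{lem:size}. The case $e(D')=0$ occurs only for $D=\bullet$. By \eqref{eq:nabla}, those terms add up to $\frac12(3\bar\sigma-1)u^2+O(u^3)=-\frac12u^2+O(\kappa u^2)$.

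Finally, let $D$ be passive. Since $\nabla\sigma=-2\sigma$, the terms of $\cA D$ in which no vertices were merged add up to $-2k(D)D$.
\end{proof}

\subsection{The Critical Point}

For passive $D$ with $k(D)\ge1$ and $e(D)<e_0$, define
\[
\Gamma D=\sum_{j=1}^{e_0}\cB^jD,\qquad\cN D=\cA D+2k(D)D+\cA\Gamma D.
\]
Every diagram in $\cN D$ is passive, has an edge, and is \emph{later} than $D$: it has more edges, or equally many edges and fewer vertices. The following recursion for passive diagrams therefore terminates:
\begin{equation}\label{eq:star}
D^*=\begin{cases}
0&\text{if }e(D)\ge e_0,\\
[D]&\text{if }e(D)<e_0\text{ and }D\text{ is constant},\\
(\cN D)^*/(2k(D))&\text{otherwise.}
\end{cases}
\end{equation}
We define
\[
M_c(G)=(1+\bullet^*)\,n/2.
\]
Each $D^*$ that occurs is a linear combination of values of constant diagrams with at least one edge, with coefficients that do not depend on $G$, $n$ or $M$. In particular $D^*=O(n^{-\alpha})$. Note that $\eps=\eps_0-\bullet^*$.

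Let $X^D=[D]+[\Gamma D]$. In good configurations $X^D=[D]+\tO(\kappa u)$. Apply Lemma \ref{lem:expand} to $D,\cB D,\dots,\cB^{e_0}D$ and add up. The active terms telescope to $[\cB^{e_0+1}D]$, which is $\tO(u/n)$ by Lemma \ref{lem:size}(iii) and vanishes for $u=0$. With $R^D=[\cN D]-(\cN D)^*$ we obtain, for good $\eta_t$ and $D\ne\bullet$,
\begin{equation}\label{eq:XD}
\E[\Delta X^D_t\mid\F_t]=u_t\Big(-2k(D)\big([D]_t-D^*\big)+R^D_t+\tO\big(\kappa(u_t+n^{-1/2})\big)\Big).
\end{equation}
For $D=\bullet$ there is the additional term $-u_t^2/2$. Put $y=u-\frac12[\Gamma\bullet]=\rho-\frac12(1+X^\bullet)$. Since $[\bullet]-\bullet^*=\eps-2u$, we get
\begin{equation}\label{eq:y}
\E[\Delta y_t\mid\F_t]=u_t\Big(\eps-\tfrac74u_t-\tfrac12R^\bullet_t+\tO\big(\kappa(u_t+n^{-1/2})\big)\Big).
\end{equation}
It remains to show that $R^\bullet_t$ is small.

\subsection{Relaxation of the Environment}

Let $p_0=n^{-\omega(1)}$ be a positive upper bound for the failure probability in Proposition \ref{prop:good}.

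\begin{lem}\label{lem:noise}
Let $e(D)\ge1$. Wop every stretch $[s,t]$ with $s\ge t_2$ satisfies
\[
\sum_{j=s}^{t-1}\Big([D]_{j+1}-\E\big[[D]_{j+1}\mid\F_j\big]\Big)\lesssim\kappa n^{-1/2}.
\]
For $D=\bullet$ the same holds without the factor $\kappa$.
\end{lem}
\begin{proof}
Reveal the jumps one at a time, and stop once the conditional probability that the conclusion of Proposition \ref{prop:good} fails exceeds $\sqrt{p_0}$. By the maximal inequality, wop we never stop. Each outcome of the next jump has probability at least $1/n$. So before we stop, each outcome leaves a conditional failure probability of at most $n\sqrt{p_0}$.

Compare two outcomes, keeping the remaining jumps of the step the same. The resulting configurations differ at no more than two vertices, and both are good except with probability $2n\sqrt{p_0}$. Since always $|[D]|\le n^{O(1)}$, Lemma \ref{lem:size}(ii) shows that the Doob martingale of $[D]_{j+1}$ has increments $\tO(\kappa/n)$. For $\bullet$ the increments are $O(1/n)$. A stretch contains at most $2n\ln n$ jumps, and Lemma \ref{lem:mg} applies.
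\end{proof}

\begin{lem}\label{lem:relax}
Wop $R_t^\bullet\lesssim\kappa(u_t+|\eps|+n^{-1/2})$ for all $t_2\le t\le n^B$.
\end{lem}
\begin{proof}
We argue deterministically, assuming the conclusions of Proposition \ref{prop:good} and Lemmas \ref{lem:early} and \ref{lem:noise}. Let $s\ge t_2$ be the last time with $\tau_t-\tau_s\ge\ln n$, or $s=t_2$ if there is none. For $j$ in the stretch $[s,t]$ put
\[
\pi_j=\prod_{i=s}^{j-1}\big(1-\tfrac74u_i\big),\qquad w_j=(u_s+n^{-2\delta})\pi_j+|\eps|+n^{-1/2},\qquad\Lambda=1+\max_{s\le j\le t}\frac{u_j}{w_j}.
\]
We use the following observation. Let $b\ge7/4$ be a constant, and let $v_j>0$ satisfy $v_{j+1}\ge(1-\frac74u_j)v_j$. Then
\begin{equation}\label{eq:gron}
z_s\lesssim v_s\quad\text{and}\quad z_{j+1}=(1-bu_j)z_j+u_j\tO(v_j)\qquad\text{imply}\qquad z_j\lesssim v_j\ \text{ on }[s,t].
\end{equation}
Indeed, $|z_j|/v_j$ increases by $\tO(u_j)$ in each step, and $\tau_t-\tau_s\le2\ln n$.

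We claim that every passive $D$ with $e(D)\ge1$ that occurs in \eqref{eq:star} satisfies
\begin{equation}\label{eq:claim}
[D]_j-D^*\lesssim\kappa\Lambda w_j\qquad(s\le j\le t).
\end{equation}
This follows from Lemma \ref{lem:size}(iii) if $e(D)\ge e_0$, and it is trivial for the other constant diagrams. Otherwise, assume it for all later diagrams, so that $R^D_j\lesssim\kappa\Lambda w_j$. Let $N_j$ be the martingale part of $X^D_j-X^D_s$, and put $z_j=X_j^D-N_j-D^*$. By Lemmas \ref{lem:size}(i) and \ref{lem:noise},
\[
z_j=[D]_j-D^*+\tO(\kappa\Lambda w_j)\qquad\text{and}\qquad z_s\lesssim n^{-\alpha}+\kappa u_s\lesssim\kappa w_s.
\]
Thus \eqref{eq:XD} becomes $z_{j+1}=(1-2k(D)u_j)z_j+u_j\tO(\kappa\Lambda w_j)$. Since $2k(D)\ge2>7/4$, the observation \eqref{eq:gron} proves \eqref{eq:claim}. In particular, $R^\bullet_j\lesssim\kappa\Lambda w_j$.

Now let $N_j$ be the martingale part of $y_j-y_s$, so that $N_j\lesssim n^{-1/2}$. Put $z_j=y_j-N_j-u_s\pi_j$ and $v_j=|\eps|+n^{-1/2}+\kappa\Lambda w_j$. Then $z_j=u_j-u_s\pi_j+\tO(v_j)$, and \eqref{eq:y} becomes $z_{j+1}=(1-\frac74u_j)z_j+u_j\tO(v_j)$. By \eqref{eq:gron},
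\begin{equation}\label{eq:upi}
|u_j-u_s\pi_j|\lesssim|\eps|+n^{-1/2}+\kappa\Lambda w_j.
\end{equation}
Dividing by $w_j$ gives $\Lambda\lesssim1+\kappa\Lambda$, and hence $\Lambda\lesssim1$.

It remains to check that $w_t\lesssim u_t+|\eps|+n^{-1/2}$. If $s>t_2$, this holds because $\pi_t\le n^{-7/4}$. If $s=t_2$, then $n^{-2\delta}=O(u_s)$ by Lemma \ref{lem:early}. In that case \eqref{eq:upi} gives $w_t\lesssim u_t+|\eps|+n^{-1/2}+\kappa w_t$, which suffices.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:Y}.}
Let $Y_t=ny_t$ if $\eta_t$ is good, and $Y_t=U_t$ otherwise. Then $Y_t=(1+\tO(\kappa))U_t$ by Lemma \ref{lem:size}(i). Let $\vartheta$ be the first time $t\ge t_2$ at which $\eta_t$ is not good, or the bound of Lemma \ref{lem:relax} fails, or $\Pb(\eta_{t+1}\text{ is not good}\mid\F_t)>\sqrt{p_0}$, or $t=n^B$. Wop $\vartheta=n^B$. Before $\vartheta$, replacing $Y_{t+1}$ by $ny_{t+1}$ changes its first two conditional moments by $n^{-\omega(1)}$, and not at all if $U_t=0$. So \eqref{eq:drift} follows from \eqref{eq:y} and Lemma \ref{lem:relax}.

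For \eqref{eq:var}, let the $i$-th unhappy particle jump from $x_i$ to $x_i'$. Put $Z=\sum_i\sigma_t(x_i')$ and $Z'=\Delta U_t-Z$. The summands of $Z$ are independent signs with means $P^\top\sigma_t(x_i)=O(\kappa)$, so $Z$ has conditional variance $(1+o(1))U_t$. Resampling $x_i'$ changes $Z'$ by $O(1)$. It does not change $Z'$ at all unless the old or the new destination receives another jumping particle, which has probability at most $2\kappa$. By the Efron--Stein inequality, $Z'$ has conditional variance $O(\kappa U_t)$. By the same inequality and Lemma \ref{lem:size}(ii), $n[\Gamma\bullet]_{t+1}$ has conditional variance $\tO(\kappa^2U_t)$. As $ny_{t+1}=U_t+Z+Z'-\frac n2[\Gamma\bullet]_{t+1}$, this proves \eqref{eq:var}.\qed

\section{The Dispersion Time}\label{sec:time}

Here we prove parts (a)--(c) of Theorem \ref{thm:main}. Write $T=T_{G,M}$. We begin with the densities that Proposition \ref{prop:Y} does not cover.

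\begin{lem}\label{lem:far}
If $\eps_0\ge n^{-3\delta}$, then wop $T>n^B$. If $\eps_0\le-n^{-3\delta}$, then with high probability $T=O(|\eps_0|^{-1}\ln n)$.
\end{lem}
\begin{proof}
Let $\eps_0\ge n^{-3\delta}$, and let $c>0$ be a small constant. The error in Lemma \ref{lem:coarse} is $o(\eps_0^2)$. By \eqref{eq:f}, for $t\ge m$ we have $u_{t+1}\ge u_t$ if $c\eps_0/5\le u_t\le c\eps_0$, and $u_{t+1}\ge u_t/5$ if $u_t\ge c\eps_0$. Since $u_m\ge c\eps_0$, the sequence stays above $c\eps_0/5$.

Now let $\nu=-\eps_0\ge n^{-3\delta}$, and put $k=\lceil8\nu^{-1}\ln n\rceil$ and $s=k+2m$. Lemma \ref{lem:coarse} and \eqref{eq:f} give $u_t\lesssim n^{-\alpha}/\nu\le n^{-7\delta}$ for $t\ge k+m$. By Lemma \ref{lem:local}, wop $\|P\xi_t\|_\infty\lesssim n^{-7\delta}$ for $s\le t\le s+k$. We kill the process if this bound fails.

Freeze the environment at time $s$ by putting $\hat S=\hat S_s$. We have
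\[
\|\hat S^{1/2}P^\top\hat S^{1/2}\|_2\le1+\bar\sigma_s+2\|Q\|_2\le1-3\nu/4\qquad\text{and}\qquad(P^\top\hat S)^m\le2^{m+1}\Pi.
\]
Together these give $\|(P^\top\hat S)^j\one\|_\infty=O((1-3\nu/4)^j)$. With $\theta=1-\nu/2$, the vector $g=\sum_{j\ge0}\theta^{-j}(P^\top\hat S)^j\one$ therefore satisfies $\one\le g=O(1/\nu)$ and $P^\top\hat Sg=\theta(g-\one)$. By \eqref{eq:step} and $\E[\zeta_{t+1}\mid\F_t]\le(Pa_t)^2$, for $s\le t<s+k$,
\[
\E[g^\top a_{t+1}\mid\F_t]\le\theta g^\top a_t-\theta U_t+O(U_t/\nu)\Big(\big\|P^\top|\sigma_t-\sigma_s|\big\|_\infty+\|Pa_t\|_\infty\Big).
\]
The last term is $\tO(U_tkn^{-7\delta}/\nu)=o(U_t)$. So the expectation of $g^\top a_t$ shrinks by a factor $\theta$ in each step, and $\Pb(T>s+k)\le O(\theta^kn/\nu)+o(1)=o(1)$.
\end{proof}

For the next two lemmas let $|\eps_0|\le n^{-3\delta}$. The first is a variable drift bound, as used in \cite{DMP}.

\begin{lem}\label{lem:descent}
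Let $\ell\ge\max\{\sqrt n,4\eps n\}$. The expected number of steps after $t_2$ until $Y_t<\ell$ or $t=\vartheta$ is at most $2n/\ell$.
\end{lem}
\begin{proof}
Until then, $\E[\Delta Y_t\mid\F_t]\le-Y_t^2/n$ by \eqref{eq:drift}. Let $g(z)=nz/\ell^2$ for $z\le\ell$, and $g(z)=2n/\ell-n/z$ for $z\ge\ell$. This function is concave and takes values in $[0,2n/\ell]$. Hence $g(Y_t)$ decreases by at least $1$ per step in expectation, and optional stopping gives the claim.
\end{proof}

\begin{lem}\label{lem:end}
Fix $A\ge1$ and let $\eps\le An^{-1/2}$. Let $0<z\le k\le\sqrt n/(100A)$, and let $s\ge t_2$ be a stopping time. On $\{Y_s\le z\}$,
\[
\Pb\big(\min\{T,\vartheta\}>s+k\mid\F_s\big)\le12\,\frac zk\ln\frac{ek}z.
\]
\end{lem}
\begin{proof}
Let $g(x)=x\ln(ek/x)$, so that $g'(x)=\ln(k/x)$ and $g''(x)=-1/x$. Suppose that $t<\vartheta$ and $0<Y_t\le k$. We have $Y_{t+1}\le\frac52Y_t$, since $U_{t+1}\le2U_t$. Also $\E[\Delta Y_t\mid\F_t]\le2An^{-1/2}Y_t$ by \eqref{eq:drift}. Taylor's formula and \eqref{eq:var} give
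\[
\E[g(Y_{t+1})-g(Y_t)\mid\F_t]\le\frac{2Ak}{\sqrt n}-\frac{\E[(\Delta Y_t)^2\mid\F_t]}{5Y_t}\le-\frac17.
\]
The function $g$ is nonnegative and increasing on $[0,k]$, and at least $k/5$ on $[k,\frac52k]$. Stop when $Y$ leaves $(0,k]$ or $\vartheta$ is reached. By optional stopping, this takes more than $k$ steps with probability at most $7g(z)/k$, and it happens with $Y>k$ with probability at most $5g(z)/k$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}(a)--(c).}
If $|\eps_0|>n^{-3\delta}$, then $\eps=(1+o(1))\eps_0$ and $\ln(\eps^2n)\ge\frac12\ln n$, so Lemma \ref{lem:far} suffices. Assume from now on that $|\eps_0|\le n^{-3\delta}$. We run the process only until $\vartheta$. By \eqref{eq:conc} and Proposition \ref{prop:Y}, on $\{t_2\le t<\vartheta\}$ and given $\F_t$, wop
\begin{equation}\label{eq:jump}
\Delta Y_t\lesssim\kappa U_t+\sqrt{U_t}.
\end{equation}
Also, wop $Y_{t_2}=\Theta(n^{1-2\delta})$ by Lemma \ref{lem:early}.

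(a) We have $t_2\le1/|\eps|$. By Lemma \ref{lem:descent}, $Y$ drops below $|\eps|n$ after at most $2/|\eps|$ further steps in expectation. By \eqref{eq:drift}, $\E[\Delta Y_t\mid\F_t]\le-|\eps|Y_t/2$. So after another $\lceil4|\eps|^{-1}\ln(\eps^2n)\rceil$ steps, the expectation of $Y$ is at most $|\eps|n/(\eps^2n)^2=o(1/|\eps|)$. Markov's inequality and Lemma \ref{lem:end} with $k=1/|\eps|$ prove (a).

(b) Fix a large $x$, and let $s$ be the first time after $t_2$ with $Y_s<x\sqrt n$. By Lemma \ref{lem:descent}, $s\le\sqrt{n/x}$ except with probability $2/\sqrt x+o(1)$. By \eqref{eq:jump}, $Y_s/\sqrt n\to x$ in probability. Since $\eps\sqrt n\to2\beta$, equations \eqref{eq:drift}, \eqref{eq:var} and \eqref{eq:jump} show that $X^n_t=Y_{s+t}/\sqrt n$ satisfies the assumptions of Theorem \ref{thm:diff}.

Fix a small $z\in(0,x)$. The diffusion \eqref{eq:sde} is nondegenerate at $z$, so it goes below $z$ immediately after hitting it. Hence the time that $X^n$ needs to enter $[0,z]$, divided by $\sqrt n$, converges in distribution to the hitting time of $z$ by the diffusion. By Lemma \ref{lem:end}, the process then ends within $\sqrt{zn}$ further steps, except with probability $O(\sqrt z\ln(1/z))+o(1)$. Let $z\to0$ and then $x\to\infty$.

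(c) Let $\omega=\min\{\eps\sqrt n/10,\ln n\}$, which tends to infinity. Put $\theta=\omega/\sqrt n$ and $F_t=e^{-\theta Y_t}$. If $U_t>\sqrt n\ln^3n$, then $\E[F_{t+1}\mid\F_t]$ is superpolynomially small by \eqref{eq:jump}. Otherwise \eqref{eq:jump} gives $\theta\Delta Y_t=o(1)$ wop. We use $e^{-z}\le1-z+z^2$ for $|z|\le1$, together with \eqref{eq:drift} and \eqref{eq:var}. Up to a superpolynomially small error,
\[
\E[\Delta F_t\mid\F_t]\le\theta U_tF_t\,(3u_t+2\theta-0.8\eps)\le3\theta U_tF_t\,(u_t-\theta).
\]
The right side is positive only if $z=\theta U_t$ exceeds $\omega^2$. It is then at most $3z^2e^{-z/2}/(\theta n)\le e^{-\omega^2/3}/\sqrt n$. Now $\E F_{t_2}=o(1)$, and $F_t=1$ once the process has ended. Hence $\Pb(T\le t)\le te^{-\omega^2/3}/\sqrt n+o(1)$ for $t_2\le t\le n^B$, which implies (c).\qed

\section{The Location of the Window}

We now evaluate the leading term of the recursion \eqref{eq:star}, which completes the proof of Theorem \ref{thm:main}.

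\paragraph{Proof of \eqref{eq:Mc}.}
Recall that $\bullet^*$ is a fixed linear combination of values of constant diagrams. We first show that no tree occurs in it. The operations $\cA$ and $\cB$ never decrease the rank. They produce a tree only if no vertices are merged and all new vertices are leaves. In such a step every vertex with label $a$ must receive a new edge, because $a$ vanishes at $h\in\{0,1\}$. So $\cB$ cannot decrease the number of labels $a$, while $\cA$ gives no tree if there are two such labels. A tree in $\cN D$ thus comes only from steps with a single new edge. As $\nabla\sigma=-2\sigma$, it retains all labels $\sigma$ of $D$, and it is not constant.

Write $\langle\ell,\ell'\rangle$ for two vertices joined by a double edge. Since $G$ has no loops, $Q(x,x)=-1/n$. Every constant diagram of positive rank other than $\langle1,1\rangle$ has value $O(n^{-\alpha}/d+1/n)$. This follows from the tree bound if it has rank at least two, a loop, or a leaf. Otherwise it is a cycle of length $j\ge3$, and its absolute value is at most $\|Q\|_2^{j-2}\,n^{-1}\sum_{x,y}Q(x,y)^2=O(n^{-\alpha}/d)$. For either orientation, $\langle1,1\rangle$ has value $1/d+O(n^{-\alpha}/d+1/n)$.

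It remains to find the coefficient $c(\bullet)$, where $c(D)$ is the total coefficient of $\langle1,1\rangle$ in $D^*$. Diagrams with at least three edges, a loop, or a leaf labelled $1$ keep this property under $\cA$ and $\cB$. We write $\equiv$ for equality modulo such diagrams, ignore orientations, and denote a path by the sequence of its labels. For $\ell\in\{1,\sigma\}$, the construction in Lemma \ref{lem:expand} and \eqref{eq:nabla} give
\begin{gather*}
\cB\bullet\equiv-2(\sigma,a)+\tfrac12(a,3\sigma-1,a)-\tfrac12\langle3\sigma-1,a\rangle,\qquad\cB(\sigma,a)\equiv(\sigma,1+\sigma,a),\\
\cA(\sigma,a)\equiv(\sigma,\sigma),\qquad\cA(\sigma,\ell,a)\equiv(\sigma,\ell,\sigma)-2\langle\ell,1+\sigma\rangle,\\
\cA(a,\ell,a)\equiv2\langle\ell,1+\sigma\rangle,\qquad\cA\langle\ell,a\rangle\equiv\langle\ell,1+\sigma\rangle.
\end{gather*}
In $\cA(\sigma,\ell,a)$, one copy of $-\langle\ell,1+\sigma\rangle$ comes from merging the two ends in Step 1, and the other from Step 3. Similarly,
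\[
\cN\langle\sigma,\ell\rangle\equiv0,\qquad\cN(\sigma,\ell,\sigma)\equiv4\langle\ell,1\rangle,\qquad\cN(\sigma,\sigma)\equiv-4\cA(\sigma,\sigma,a).
\]
Thus $c$ equals $1$ on $(\sigma,1,\sigma)$, and it vanishes on $\langle\sigma,\ell\rangle$, $(\sigma,\sigma,\sigma)$ and $(\sigma,\sigma)$. Finally,
\[
\cN\bullet\equiv-2(\sigma,\sigma)+\tfrac12\langle3\sigma-1,1+\sigma\rangle-2(\sigma,1+\sigma,\sigma)+4\langle1+\sigma,1+\sigma\rangle.
\]
So $2c(\bullet)=0-\frac12-2+4=\frac32$. Hence $\bullet^*=3/(4d)+O(n^{-\alpha}/d+1/n)$, which is \eqref{eq:Mc}.\qed

\paragraph{Proof of Corollary \ref{cor:gnp}.}
Fix $\alpha<\gamma/2$. With high probability $G=G(n,p)$ is an $\alpha$-expander with $d=(1+o(1))np$. If we give isolated vertices a zero column in $P$, then \eqref{eq:star} defines $M_c(G)$ for every graph, and $|M_c(G)|\le n^{O(1)}$.

Wop all degrees lie in $[np/2,2np]$. In that case, adding or deleting one edge changes the entries of $Q$ by $O(1/(np))$ in total. Exchanging the edges of a constant diagram one at a time and using the tree bound shows that its value changes by $O(1/(n^2p))$. So $M_c(G)$ changes by $O(1/(np))$. The Efron--Stein inequality gives $\operatorname{Var}M_c(G)=O(1/p)=o(n)$. Let $M_c(n,p)$ be a median of $M_c(G)$, and apply Theorem \ref{thm:main} conditionally on $G$.\qed

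\section{Monotonicity on the Complete Graph}

Suppose that $H$ of the $n$ vertices hold one particle each, and throw $U$ further particles onto independent uniform vertices. Let $V(H,U)$ be the resulting number of unhappy particles. On the complete graph, the conditional law of $U_{t+1}$ is that of $V(M-U_t,U_t)$. The key fact is that making a happy particle jump can only increase this number, in the stochastic order.

\begin{lem}\label{lem:mono}
If $H\ge1$ and $H+U\le n$, then $V(H,U)\le_{sd}V(H-1,U+1)$.
\end{lem}
\begin{proof}
In the second experiment, throw one particle first. If it lands on an empty vertex, we are in the first experiment. So it suffices to compare the following two situations, for $H\ge2$. Both have $n-2$ \emph{ordinary} vertices, of which $H-2$ hold one particle and the other $n-H$ form a set $E$ of empty vertices. The two \emph{special} vertices hold $(1,1)$ particles in the first situation and $(2,0)$ in the second. Let $H_1$ and $H_2$ be the numbers of happy particles after $U$ throws. We show that $\Pb(H_1>k)\ge\Pb(H_2>k)$ for all $k$.

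Let $N_j(k)$ count the ways of setting aside $j$ of the $U$ particles and placing the others on ordinary vertices, so that exactly $k$ ordinary vertices end up with exactly one particle. The particles set aside go to the special vertices. If $j=0$, these vertices hold two happy particles in the first situation and none in the second. If $j\ge1$, they hold at most one. Of the $2^j$ placements, $2$ leave a happy particle there in the first situation, and $j$ do so in the second. Therefore
\[
n^U\big(\Pb(H_1>k)-\Pb(H_2>k)\big)=N_0(k-1)+N_0(k)+N_1(k)-\sum_{j\ge3}(j-2)N_j(k).
\]
We show that the last sum is at most $N_0(k)$. Take an arrangement counted by $N_j(k)$ with $j\ge3$. Since $|E|\ge U$, some vertices of $E$ are still empty. Putting all $j$ particles on one of them gives an arrangement counted by $N_0(k)$. Divide the weight $j-2$ equally among the arrangements obtained in this way.

Now take an arrangement counted by $N_0(k)$. Suppose that it has $b$ empty vertices in $E$, and loads $j_1,\dots,j_r\ge1$ on the other vertices of $E$. It receives the weight $\sum_{i:j_i\ge3}(j_i-2)/(b+1)$. From $b+r=|E|\ge U\ge\sum_ij_i$ we get $b\ge\sum_i(j_i-1)$. So this weight is at most $1$.
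\end{proof}

\paragraph{Proof of Theorem \ref{thm:mono}.}
If $M'>n$, then $T_{n,M'}=\infty$, so let $M'\le n$. Adding a particle to a configuration never decreases the number of unhappy particles. Together with Lemma \ref{lem:mono}, this shows that for $U\le M$ and $U\le U'\le M'$,
\[
V(M-U,U)\le_{sd}V(M'-U,U)\le_{sd}V(M'-U',U').
\]
The processes with $M$ and $M'$ particles start with $U_0\le U_0'$. They can therefore be coupled so that $U_t\le U_t'$ for all $t$, and then $T_{n,M}\le T_{n,M'}$.\qed

\end{document}
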